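# A short proof of approximate k-th nearest neighbor search in sublinear space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Har-Peled and Kumar showed that n points in ℝᵈ can be summarized in O((n/k) ε⁻ᵈ log(1/ε)) space so that a (1+ε)-approximate k-th nearest neighbor of any query point can be found in logarithmic time. We give an elementary proof, with the same space bound and slightly better preprocessing and query bounds. The idea is to round the number of points in each quadtree cube down to a multiple of k. The only result used without proof is the textbook construction of a compressed quadtree.

## 1. Introduction

The dimension d is fixed, and constants in O(·) depend only on d. For a finite multiset X ⊂ ℝᵈ with at least k elements, let $d_k(q,X)$ be the k-th smallest of the Euclidean distances |q−x|, x ∈ X.

**Theorem.** *Let P be a set of n points in ℝᵈ, let 1 ≤ k ≤ n, and let 0 < ε ≤ 1/2. In deterministic time*

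$$O\!\left(n\log n+\frac nk\,\varepsilon^{-(2d-1)}\log\frac1\varepsilon\right)$$

*one can build a data structure of size*

$$O\!\left(\frac nk\,\varepsilon^{-d}\log\frac1\varepsilon\right)$$

*that, given any q ∈ ℝᵈ, returns in O(1+log(n/k)) time a point p ∈ P with*

$$(1-\varepsilon)\,d_k(q,P)\le |q-p|\le(1+\varepsilon)\,d_k(q,P).$$

*The set P can be discarded after preprocessing.*

To obtain a number between $d_k(q,P)$ and $(1+\varepsilon)d_k(q,P)$, apply the theorem with ε/3 and report |q−p|/(1−ε/3).

### Previous results

This is the main theorem of Har-Peled and Kumar [7, Theorem 4.9]. Their version has the same space bound. Its query time is O(log(n/(kε))), and its preprocessing time has an additional term O((n/k) ε⁻ᵈ log(1/ε) log n). Their proof has five steps:

1. Compute an approximate quorum clustering, using an accelerated version of the algorithm of Carmi et al. [4].
2. Surround each cluster with an exponential grid.
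3. Lift the clusters to ℝᵈ⁺¹ and build the approximate Voronoi diagram of Arya and Malamatos [1], which rests on well-separated pair decompositions.
4. Slice this diagram with a hyperplane and overlay it with the grids.
5. Label the resulting cells using a separate approximate k-th nearest neighbor structure ([7, Section 6] or [2]).

Their extension to disjoint balls [8] also uses quorum clustering and approximate Voronoi diagrams. I know of no proof by another route. The earlier structure of [2] uses at least linear space. For the special case k = 1, a better dependence on ε is known [3].

### What is new

The contribution is the proof. It uses no quorum clustering, lifting, Voronoi diagram, pair decomposition, overlay or auxiliary nearest neighbor structure. It also proves the guarantee for the returned *point*, the details of which are omitted in [7].

Give a quadtree cube Q the rank ⌊|P∩Q|/k⌋. The cubes of positive rank split into fewer than 2n/k paths of constant rank (Section 2). On each path, a single point answers the query within every cube except the last O(log(1/ε)). Those few cubes get a lookup table (Section 3). A constant number of shifted quadtrees then reduces any query to a query within a cube (Section 4).

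Several ingredients are borrowed. Lemma 4 is Chan's shifting lemma [5], and we include its proof. Shifted quadtrees also appear in [7, Section 6], where they give a rough estimate in linear space. Using grids near a cluster and a single point far from it is familiar from [1, 7]. Quadtrees pruned by a count threshold are used as stream summaries [9].

### Conventions

A *quadtree* is the infinite tree obtained by repeatedly splitting a half-open unit cube into 2ᵈ half-open children. A *cube* is a node of such a tree, and s(Q) is its side length. Balls B(q,r) are closed.

The *compressed quadtree* of P consists of the points of P and the cubes having at least two children that meet P, ordered by inclusion. It has fewer than 2n nodes and can be built deterministically in O(n log n) time [6, Chapter 2].

We use the standard model for compressed quadtrees [6], on which [7] also relies. Real arithmetic, square roots, logarithms, floors, and finding the smallest cube containing two distinct points all take constant time.

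We will use one elementary fact:

> (∗) If each number in a list changes by at most δ, then the k-th smallest changes by at most δ.

## 2. Chains

Fix a quadtree whose root contains P. The *rank* of a cube Q is ⌊|P∩Q|/k⌋. Call Q *heavy* if its rank is positive.

The ranks of the children of Q sum to at most the rank of Q. So if a heavy cube has a child of the same rank, that child is its only heavy child. In this case, link the two cubes. The links partition the heavy cubes into downward paths of constant rank, which we call *chains*.

The first cube of a chain is its *top*, and the last is its *core*. An infinite chain, which can occur only when k = 1, shrinks to a point of P. We take that point as its core and give it side length 0.

Every top other than the root is a child of a core. Thus the chains form a rooted tree, in which each chain has at most 2ᵈ children.

**Lemma 1.** *There are fewer than 2n/k chains.*

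*Proof.* We show by induction on ρ that the subtree of a chain of rank ρ contains at most 2ρ−1 chains. The ranks ρ₁, …, ρⱼ of its children are each less than ρ, and they sum to at most ρ. Hence

$$\sum_{i=1}^{j}(2\rho_i-1)\le 2\rho-2.$$

This is trivial for j = 0, follows from ρ₁ < ρ for j = 1, and follows from the bound on the sum for j ≥ 2. Adding the chain itself completes the induction. The root has rank at most n/k. ∎

## 3. Answering a query within one cube

Let m = 2ᴸ be a parameter, to be fixed in Section 4, and put

$$e(Q)=3\sqrt d\;s(Q)/m .$$

For a heavy cube Q and a point q ∈ Q, a *local answer* is a point p ∈ P∩Q with

$$\bigl|\,|q-p|-d_k(q,P\cap Q)\,\bigr|\le e(Q).$$

For each chain, we store one point of P from its core as the chain's *representative*.

**Lemma 2.** *If Q lies on a chain whose core C has s(C) ≤ s(Q)/m, then the representative is a local answer for every q ∈ Q.*

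*Proof.* Since Q and C have the same positive rank,

$$|P\cap C|\ge k\qquad\text{and}\qquad |P\cap(Q\setminus C)|<k .$$

Let a and b be the smallest and largest distances from q to a point of P∩C. The first inequality gives $d_k(q,P\cap Q)\le b$, and the second gives $d_k(q,P\cap Q)\ge a$. The distance from q to the representative also lies in [a,b]. Finally, b−a ≤ √d·s(C) ≤ e(Q). ∎

Lemma 2 covers all heavy cubes except the last L of each finite chain (or the whole chain, if it is shorter). By Lemma 1, there are fewer than 2Ln/k exceptions. For each of them we store the following table.

**Lemma 3.** *Cut a heavy cube Q into mᵈ equal cells. Suppose we are given the number of points of P in each cell, and one point of P from each occupied cell. Then in $O(m^{2d-1})$ time we can assign to each cell a point that is a local answer in Q for every q in that cell.*

*Proof.* Choose coordinates in which the cells have side 1, so that e(Q) = 3√d, and identify the cells with their lower corners in G = {0, …, m−1}ᵈ. Let X be the multiset obtained by moving each point of P∩Q to the corner of its cell. For x ∈ G, put $t(x)=\lceil d_k(x,X)\rceil$. Some occupied cell y satisfies

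$$t(x)-1<|x-y|\le t(x), \tag{1}$$

for example the k-th nearest element of X. Assign to x the given point p of any such cell y.

*Accuracy.* Let q lie in cell x. Moving two points to their corners changes each coordinate of their difference by less than 1, so it changes their distance by at most √d. Therefore:

- |q−p| is within √d of |x−y|;
- |x−y| is within 1 of $d_k(x,X)$, by (1);
- $d_k(x,X)$ is within √d of $d_k(q,P\cap Q)$, by (∗).

The total error is at most 3√d.

*Time.* Split G into $m^{d-1}$ rows parallel to the first axis. Along each row, compute prefix sums of the counts and pointers to the next occupied cell. A ball meets a row in one interval, and the shell (1) meets it in at most two. So in $O(m^{d-1})$ time we can count the points of X in a ball, or find y once t(x) is known.

The value t(x) is the least integer t ≥ 0 such that B(x,t) contains at least k points of X. Find t(0) by trying all O(m) possible values. Then visit the other cells in lexicographic order. Each has an earlier cell at distance 1, and by (∗) their values of t differ by at most 1. So only three values need to be tried. In all we perform O(mᵈ) operations, each costing $O(m^{d-1})$. ∎

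## 4. Answering an arbitrary query

Let D be the least odd integer greater than d. We build the chains, representatives and tables for each of the D quadtrees with roots

$$[0,1)^d-\tfrac iD(1,\dots,1),\qquad i=0,\dots,D-1 .$$

All these roots contain U = [0,1/D)ᵈ, and we will scale P to lie in U.

**Lemma 4** (Chan [5]). *Every ball B ⊂ U of radius r > 0 lies in a cube of side at most 4Dr in one of the D quadtrees.*

*Proof.* Since 2Dr < 1, there is an integer j ≥ 0 such that s = 2⁻ʲ satisfies 2Dr < s ≤ 4Dr. Along any axis, the cubes of side s in tree i have their walls at coordinates

$$-\frac iD+zs=\frac sD\,(Dz-2^ji),\qquad z\in\mathbb Z .$$

As D is odd, the numbers 2ʲi are distinct modulo D. Parallel walls from different trees are therefore at least s/D > 2r apart. So for each of the d axes, B meets walls of at most one tree. Since D > d, some tree has no wall meeting B. ∎

Set

$$K=1+\lfloor\log_2(4D\sqrt d)\rfloor,\qquad L=\lceil\log_2(36D\sqrt d/\varepsilon)\rceil .$$

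Then K = O(1), L = O(log(1/ε)) and m = O(1/ε). For a query q, write $r=d_k(q,P)$.

**Normalization and trivial queries.** Before preprocessing, translate and scale so that some p₀ ∈ P is the center of U and P ⊂ B(p₀, ε/(16D)). By (∗), r is within ε/(16D) of |q−p₀|.

If |q−p₀| ≥ 1/(8D), then r ≥ 1/(16D), so p₀ is a correct answer. Otherwise r < 3/(16D), and B(q,r) ⊂ B(p₀, 5/(16D)) ⊂ U.

If r = 0, then k = 1 and q is the core of an infinite chain. The search in Section 5 finds this chain, and we return q. We may therefore assume that r > 0 and B(q,r) ⊂ U.

**The query algorithm.**

> In each of the D trees, take the K smallest heavy cubes containing q (all of them, if there are fewer). For each such cube Q, read off the stored local answer $p_Q$. Return the $p_Q$ that minimizes the score $|q-p_Q|+2e(Q)$.

**Correctness.** By Lemma 4, some cube $Q^*$ of side at most 4Dr contains B(q,r). This cube is heavy, and $d_k(q,P\cap Q^*)=r$. Its score is therefore at most $r+3e(Q^*)$.

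Any heavy cube containing q has diameter at least r, and hence side at least r/√d. At most K powers of two lie between r/√d and 4Dr. So $Q^*$ is among the cubes examined.

Let Q be the winning cube. Since $d_k(q,P\cap Q)\ge r$, we have $|q-p_Q|\ge r-e(Q)$. Comparing scores gives

$$r+e(Q)\;\le\;|q-p_Q|+2e(Q)\;\le\;r+3e(Q^*).$$

In particular, $e(Q)\le3e(Q^*)$, and so

$$r-3e(Q^*)\le|q-p_Q|\le r+3e(Q^*).$$

Finally, $3e(Q^*)\le 36D\sqrt d\,r/m\le\varepsilon r$, as required.

## 5. Space and time

It suffices to consider one of the D = O(1) trees.

**Space.** We keep the tree of chains, with the top, core and representative of each chain. Each chain has an array of at most L tables, indexed by height above the core. Each table has mᵈ entries. Points are stored by their coordinates. By Lemma 1, the total size is O((n/k)Lmᵈ), as claimed.

**Query time.** We first find the lowest chain γ whose top contains q, using the standard separator search. The tree of chains has bounded degree, so some edge splits it into two parts that each hold a constant fraction of the chains. (Take the edge from a centroid to its largest branch.) The chain γ lies below this edge exactly when q lies in the top of the chain at the edge's lower end. Recursing on both parts gives a decision tree of size O(n/k) and depth O(1+log(n/k)), built in O(n log n) time.

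If the core of γ contains q, then it is the smallest heavy cube containing q, or it is the point q itself and r = 0. Otherwise, the smallest heavy cube containing q is the smallest cube containing both q and the representative of γ.

We then take up to K−1 steps upward. The parent of a cube lies on the same chain, unless the cube is a top, in which case its parent is the core of the parent chain. Each step and each table lookup takes constant time.

**Preprocessing time.** Build the compressed quadtree, and record at each node the number of points of P in it and one such point. The cores are exactly the nodes whose rank is positive and exceeds the rank of each of their children. So one traversal finds all cores and the tree of chains. The top of a non-root chain is the child of its parent's core that contains its own core.

A cube meeting P contains the same points as the largest compressed node inside it. By keeping a pointer to that node, we can move from a cube to its parent or children, and obtain their counts, in constant time. We reach the cubes that need tables by walking up from each core. For each of them, we obtain the input to Lemma 3 by walking down L levels, in O(mᵈ) time. The total time is

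$$O\!\left(n\log n+(n/k)\,L\,m^{2d-1}\right).$$

This completes the proof of the theorem. ∎

## 6. Remarks

**Weights.** Suppose the points have positive weights of total W, and we seek the least radius around q that encloses weight at least τ, where 0 < τ ≤ W. Replace counts by weights and k by τ throughout. Infinite chains, and queries with r = 0, now occur at points of weight at least τ. Nothing else changes, and the bounds hold with W/τ in place of n/k. This gives the weighted version [7, Theorem 4.10].

**Form of the structure.** The construction in [7] produces a single subdivision of space, whereas ours consults at most d+2 trees. The statement of the main theorem in [7] does not require a single subdivision, and we do not claim one.
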